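\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\alph*)}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\spec}{spec}

\title{Sharp characterizations of one-component bounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bellavita and Nicolau characterized one-component bounded functions by the vanishing, on certain Carleson squares, of the measure given by the inner-outer factorization. We replace vanishing by an upper bound and find the best constant in it. We also characterize these functions by a reverse H\"older inequality for the reproducing kernels, with any two exponents in $(1,\infty]$ and no assumption on the spectrum. Finally, we find all pairs of exponents for which having the same Carleson measures characterizes one-component inner functions.
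\end{abstract}

\section{Introduction}

We write $\D$ for the unit disc, $m$ for normalized Lebesgue measure on $\T$ and $\|\cdot\|_p$ for the norm, or quasinorm, of the Hardy space $H^p$. Throughout the paper $b$ is a nonconstant function in $H^\infty$ with $\|b\|_\infty=1$. Inner functions having a connected sublevel set, now called one-component, first appeared in the work of B.~Cohn \cite{C} on Carleson measures for model spaces, which was continued by A.~Volberg and S.~Treil \cite{VT} and by A.~Aleksandrov \cite{A}. In \cite{BFM}, A.~Baranov, E.~Fricain and J.~Mashreghi carried the notion over to functions that need not be inner. Put $\spec(b)=\{\xi\in\T:\liminf_{z\to\xi}|b(z)|<1\}$.

\begin{defn}
The function $b$ is one-component if, for some $0<C<1$, the set $\{z\in\D:|b(z)|<C\}$ is connected and $\spec(b)$ lies in the closure of $\{z\in\D:|b(z)|\le C\}$.
\end{defn}

\noindent
Let $\{z_n\}$ be the zeros of $b$ and let $S_\mu(z)=\exp\big(-\int\frac{\xi+z}{\xi-z}\,d\mu(\xi)\big)$ be its singular factor. The modulus of $b$ is encoded in the measure
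$$
\sigma_b=\sum_n(1-|z_n|)\delta_{z_n}+\mu+\log|b|^{-1}\,m
$$
on $\overline\D$. For $0<|z|<1$ we consider the arc and the Carleson square (base included)
$$
I(z)=\{\xi\in\T:|\xi-z/|z||<(1-|z|)/2\},\qquad Q(z)=\{r\xi:|z|<r\le1,\ \xi\in I(z)\}.
$$
Our starting point is the following theorem of C.~Bellavita and A.~Nicolau \cite[Theorem 1.1]{BN}. The inner case is due to A.~Nicolau and A.~Reijonen \cite{NR}.

\begin{thmA}
The function $b$ is one-component exactly when there is $0<C<1$ such that $\sigma_b(Q(z))=0$ at all points with $|b(z)|\ge C$.
\end{thmA}

\noindent
For every $b$, the mass $\sigma_b(Q(z))$ is at most an absolute constant times $(1-|z|)\log|b(z)|^{-1}$. Comparisons of this kind go back to C.~Bishop \cite{Bi}, and A.~Nicolau \cite{N} has recently used the opposite inequality to describe contractive self-maps of the disc. Our first result shows that in Theorem~A the mass need not be assumed to vanish, and it says exactly how large it may be allowed to be.

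\begin{theorem}\label{T1}
For $\kappa\ge0$, consider the condition that there is $0<C<1$ such that
\begin{equation}\label{box}
\sigma_b(Q(z))\le\kappa\,(1-|z|)\log\frac1{|b(z)|}\qquad\text{whenever }|b(z)|\ge C .
\end{equation}
\begin{enumerate}
\item If $\kappa<1/(2\pi)$, this condition holds if and only if $b$ is one-component.
\item For inner functions, the same is true when $\kappa=1/(2\pi)$.
\item Both ranges are optimal. The function $(1+z)/2$ satisfies the condition with $\kappa=1/(2\pi)$, some singular inner function satisfies it with every $\kappa>1/(2\pi)$, and neither is one-component.
\end{enumerate}
\end{theorem}

\noindent
Theorem~A is the case $\kappa=0$. The second result concerns the reproducing kernels
$$
k_a(z)=k^b_a(z)=\frac{1-\overline{b(a)}b(z)}{1-\bar az},\qquad a,z\in\D,
$$
of the de Branges--Rovnyak space of $b$. Aleksandrov \cite{A} proved that an inner function is one-component if and only if $\|k_a\|_\infty\le C\|k_a\|_2^2$ for all $a$. By \cite[Theorem 1.3]{BN}, every one-component bounded function satisfies
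\begin{equation}\label{sup}
\|k_a\|_\infty\le C\,k_a(a),\qquad a\in\D .
\end{equation}
The converse in \cite{BN} takes the spectral half of the definition as a hypothesis, and it is false without it. Comparing two Hardy norms of $k_a$ removes this hypothesis, and any two exponents may be used. We write $p'$ for the exponent conjugate to $p$.

\begin{theorem}\label{T2}
Let $1<p<q\le\infty$. The function $b$ is one-component if and only if there is $C>0$ such that
\begin{equation}\label{rh}
\|k_a\|_q^{q'}\le C\,\|k_a\|_p^{p'},\qquad a\in\D .
\end{equation}
In that case $\|k_a\|_s^{s'}$ is comparable to $k_a(a)$ for each $1<s\le\infty$.
\end{theorem}

\noindent
For inner functions the last assertion is in \cite{A}. To our knowledge, the sufficiency of \eqref{rh} for an arbitrary pair of exponents is new even for inner functions.

\medskip\noindent
We turn to Carleson measures. Let $\theta$ be a nonconstant inner function and $K_\theta=H^2\ominus\theta H^2$. For $0<p<\infty$, let $\cD_p(\theta)$ be the class of finite positive measures $\mu$ on $\overline\D$ for which
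\begin{equation}\label{emb}
\int|f|^p\,d\mu\le C\|f\|_p^p
\end{equation}
holds for all $f\in K_\theta$ continuous on $\overline\D$. Let $\cC_p(\theta)$ be the subclass of measures carried by $\T$. Aleksandrov \cite{A} showed that $\theta$ is one-component if and only if \emph{all} the classes $\cD_p(\theta)$, $p>0$, coincide. A.~Baranov, R.~Bessonov and V.~Kapustin \cite{BBK} conjectured that the single equality $\cC_1(\theta^2)=\cC_2(\theta^2)$ is enough, having proved that it holds exactly when all bounded truncated Toeplitz operators on $K_\theta$ have bounded symbols. The conjecture was recently proved by S.~Looi \cite{L} and by P.~Ma \cite{M}. We treat every pair of exponents.

\begin{theorem}\label{T3}
Let $0<p<q<\infty$ and let $\theta$ be a nonconstant inner function.
\begin{enumerate}
\item If $q>1$ and $\cC_q(\theta)\subset\cC_p(\theta)$, then $\theta$ is one-component.
\item If $q=1$, $1/p$ is not an integer and $\cD_1(\theta)\subset\cD_p(\theta)$, then $\theta$ is one-component.
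\item For each remaining pair $(p,q)$ there is a Blaschke product which is not one-component and whose classes $\cD_p$ and $\cD_q$ are equal.
\end{enumerate}
\end{theorem}

\noindent
Together with Aleksandrov's theorem, this gives the following.

\begin{corollary}
Let $0<p<q<\infty$. The equality $\cD_p(\theta)=\cD_q(\theta)$ characterizes one-component inner functions if and only if either $q>1$, or $q=1$ and $1/p$ is not an integer.
\end{corollary}

\noindent
Since $\theta$ and $\theta^2$ have the same sublevel sets, the conjecture of \cite{BBK} is part \emph{a)} for $\theta^2$ and $(p,q)=(1,2)$. The exceptional behaviour of the exponents $1/n$ was discovered in \cite{A}, where the classes $\cD_p$ are computed for some special Blaschke products. The examples in \emph{c)} are in that spirit. We include them to show that the range is exact, and claim no novelty for them.

Section~2 reduces the one-component property to two conditions on $|b|$ and collects some estimates of kernels. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

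\section{Preliminary results}

The constants implicit in $\lesssim$ and $\cong$ may depend on the function $b$ (or $\theta$) and on the exponents, but not on the points or test functions involved. We put $\tau_a(z)=(a-z)/(1-\bar az)$ and $\rho(a,z)=|\tau_a(z)|$, we denote by $\omega_a$ harmonic measure at $a$, and we set
$$
h(z)=1-|b(z)|^2 .
$$
By the Schwarz--Pick lemma,
\begin{equation}\label{SP}
h(z)\le\frac{1+\rho(z,w)}{1-\rho(z,w)}\,h(w),\qquad z,w\in\D .
\end{equation}
For two points $r\xi$, $s\xi$ of a radius, with $r\le s$, this factor is at most $2(1-r)/(1-s)$.

The first lemma reformulates Theorem~A. Estimate \eqref{lin} in its proof is a version of \cite[Claim 3.1]{BN}.

\begin{lemma}\label{GR}
The function $b$ is one-component if and only if it satisfies both of the following.
\begin{itemize}
\item[\rm(G)] There is $c>0$ such that, for almost every $\xi\in\T$, either $h(\xi)=0$ or $h(\xi)\ge c$.
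\item[\rm(R)] For every $\varepsilon>0$ there is $\eta>0$ such that, if $\xi\in\T$, $0\le r\le s<1$ and $h(r\xi)<\eta$, then $h(s\xi)<\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (G) and (R), and fix $\varepsilon<\min\{c,1\}$. If $h(z)$ is small enough, \eqref{SP} gives $h(|z|\xi)<\eta$ for all $\xi\in I(z)$, so $h<\varepsilon$ on $Q(z)\cap\D$. Hence $Q(z)$ contains no zeros. Also $\mu(I(z))=0$, because $b$ has radial limit $0$ at $\mu$-almost every point, and $|b|=1$ almost everywhere on $I(z)$ by (G). Thus $\sigma_b(Q(z))=0$, and Theorem~A applies.

Conversely, let $b$ be one-component and let $h(r\xi)<c$. If $c$ is small enough, then $r>3/4$ and, by \eqref{SP} and Theorem~A, the square $Q((2r-1)\xi)$ carries no mass. For $w\in\overline\D$ outside this square and $r\le s\le1$ we have $|w-s\xi|\ge(1-r)/2$, and therefore $|w-s\xi|\cong|1-\bar ws\xi|\cong|w-\xi|$. The factorization of $b$ then gives
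\begin{equation}\label{lin}
\log|b(s\xi)|^{-1}\cong(1-s)\int\frac{d\sigma_b(w)}{|w-\xi|^2}\cong\frac{1-s}{1-r}\log|b(r\xi)|^{-1},\qquad r\le s<1 .
\end{equation}
Both (G) and (R) follow.
\end{proof}

\begin{lemma}\label{sub}
For $1<s<\infty$ and $a\in\D$ we have $\int|1-\overline{b(a)}b|^s\,d\omega_a\lesssim h(a)$.
\end{lemma}

\begin{proof}
Let $\lambda=b(a)$. By Littlewood's subordination principle the integral is at most
$$
\int|1-\bar\lambda\zeta|^s\,d\omega_\lambda(\zeta)=h(a)\int|1-\bar\lambda\zeta|^{s-2}\,dm(\zeta).
$$
The last integral is bounded because $s-2>-1$.
\end{proof}

\noindent
We shall use two normalizations of the kernel norms:
$$
M_s(a)=(1-|a|^2)\|k_a\|_s^{s'}\quad(1<s\le\infty),\qquad N_s(a)=M_s(a)^{s-1}\quad(1<s<\infty).
$$
Thus $N_s(a)$ is the integral of $|(1-|a|^2)k_a|^s$ against $m/(1-|a|^2)$. In particular $\log N_s$ is a convex function of $s$, and
\begin{equation}\label{triv}
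N_s\le M_\infty^{s-2}N_2\quad(s\ge2),\qquad M_\infty\le4 .
\end{equation}

\begin{lemma}\label{basic}\
\begin{enumerate}
\item $M_s\ge h^{s'}$ for $1<s\le\infty$.
\item $N_s\lesssim h^{\min\{1,s-1\}}$ for $1<s<\infty$.
\item If {\rm(G)} holds, then $N_2\cong h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \emph{a)} is the inequality $|f(a)|\le(1-|a|^2)^{-1/s}\|f\|_s$ for $f=k_a$.

Put $\lambda=b(a)$. Since $N_2(a)=\int|1-\bar\lambda b|^2d\omega_a$, Lemma \ref{sub} and \eqref{triv} give \emph{b)} for $s\ge2$. Let $s<2$. By H\"older's inequality, the arc where $|\zeta-a|\le(1-|a|)/h(a)$ contributes to $N_s(a)$ at most a constant times $N_2(a)^{s/2}h(a)^{s/2-1}\lesssim h(a)^{s-1}$. On the rest of the circle, $|k_a(\zeta)|\le2/|\zeta-a|$ gives the same bound.

For \emph{c)}, write $h(a)=\int|b-\lambda|^2d\omega_a+\int h\,d\omega_a$. We have $|b-\lambda|\le|1-\bar\lambda b|$ and, by (G), $h\le h^2/c\le4|1-\bar\lambda b|^2/c$ almost everywhere on $\T$. Hence $h(a)\lesssim N_2(a)$.
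\end{proof}

\section{Inner-outer factorization}

The idea behind Theorem \ref{T1} is to integrate \eqref{box} along a radius. At $\kappa=1/(2\pi)$ the leading terms of the two sides cancel, and what remains compares the values of $\log|b|^{-1}$ at the two endpoints.

\begin{lemma}\label{flux}
If \eqref{box} holds with $\kappa=1/(2\pi)$, then $b$ satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Fix $\xi\in\T$ and put $u(y)=\log|b(e^{-y}\xi)|^{-1}$ for $y>0$. Choose $0<\varepsilon_0\le\min\{1,\log C^{-1}\}$, independent of $\xi$, so small that $u(y)\le\varepsilon_0$ forces $y\le1$. We shall prove that
\begin{equation}\label{8pi}
u(y_1)\le8\pi\,u(y_0)\qquad\text{if }0<y_1<y_0\text{ and }u\le\varepsilon_0\text{ on }[y_1,y_0].
\end{equation}
By continuity, if $u(y_0)<\varepsilon_0/(8\pi)$ then $u$ cannot reach the value $\varepsilon_0$ on $(0,y_0]$, and so $u\le8\pi u(y_0)$ there. This gives (R).

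We lift $b$ to the upper half-plane by the map $w\mapsto\xi e^{iw}$, and we write $w=x+iv$. Let $\nu$ be the measure consisting of the periodic lift of $\sigma_b|_{\T}$ to the real line, together with a mass $v$ at each zero of $b(\xi e^{iw})$, counted with multiplicity. Let $n_0\ge0$ be the order of vanishing of $b$ at the origin. Lifting the Poisson kernel and the Green function, we get
$$
u(y)=n_0y+\int g(y,w)\,d\nu(w),
$$
where
$$
g(y,w)=\frac1v\log\Big|\frac{iy-\bar w}{iy-w}\Big|=\frac1v\artanh\big(vP(y,w)\big),\qquad P(y,w)=\frac{2y}{y^2+|w|^2},
$$
and $g=P$ when $v=0$. We always have $g\ge P$. If $u(y)\le1$, then $vg(y,w)\le1$ at every zero, and since $\tanh 1>1/2$,
\begin{equation}\label{g2P}
g(y,w)\le2P(y,w)\qquad\text{for }y_1\le y\le y_0\text{ and }w\text{ real or a zero}.
\end{equation}

Put $\ell(w)=\max\{2|x|,v\}$. Let $y\in[y_1,y_0]$ and $s=1-e^{-y}$. The set $\{\ell<s\}$ is mapped injectively into $Q(e^{-y}\xi)$, and $v\le(y/s)(1-e^{-v})$ on it. Hence \eqref{box} gives
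$$
2\pi\,\nu\{\ell<s\}\le2\pi\,\frac ys\,\sigma_b(Q(e^{-y}\xi))\le y\,u(y).
$$
We integrate this against $ds/s^2=dy/(4\sinh^2(y/2))\le dy/y^2$. With $s_i=1-e^{-y_i}$, the result is
\begin{equation}\label{int}
\int V\,d\nu\le\int_{y_1}^{y_0}u(y)\frac{dy}y<\infty,\qquad V(w)=\frac{2\pi}{\max\{\ell(w),s_1\}}-\frac{2\pi}{\max\{\ell(w),s_0\}}\ge0 .
\end{equation}

\begin{claim}\label{point}
If $w$ is real or a zero, then
$$
P(y_1,w)+\int_{y_1}^{y_0}g(y,w)\frac{dy}y\le V(w)+4\pi P(y_0,w).
$$
\end{claim}

\begin{proof}
Call the left side $W$. If $|w|>y_0$, then \eqref{g2P} gives $W\le6y_0/|w|^2\le6P(y_0,w)$. So let $|w|\le y_0$. Then $P(y_0,w)\ge1/y_0$. As $s_1\le y_1$ and $s_0\ge y_0/2$, it suffices to show that $W\le2\pi/\max\{\ell(w),y_1\}$.

If $\ell(w)<y_1$, we use \eqref{g2P} and $P(y,w)\le2/y$ to get $W\le6/y_1$. If $\ell(w)\ge y_1$, we note that $P(y_1,w)\le\int_0^{y_1}P(y,w)\,dy/y$, so that
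$$
W\le\int_0^\infty g(y,w)\frac{dy}y=\frac\pi v\arcsin\frac v{|w|}\le\min\Big\{\frac\pi{|x|},\frac{\pi^2}{2v}\Big\}\le\frac{2\pi}{\ell(w)} .
$$
For $v=0$ the integral equals $\pi/|x|$. For $v>0$ it is computed by putting $y=|w|e^t$ and $\beta=v/|w|$, since the derivative of $\int_{\mathbb R}\artanh(\beta/\cosh t)\,dt$ with respect to $\beta$ is $\pi/\sqrt{1-\beta^2}$.
\end{proof}

\noindent
Integrate Claim \ref{point} against $\nu$, use \eqref{int} and cancel the double integral of $g$, which is finite. We obtain
$$
n_0y_1+\int P(y_1,w)\,d\nu(w)\le n_0y_0+4\pi\int P(y_0,w)\,d\nu(w)\le4\pi\,u(y_0).
$$
By \eqref{g2P}, the left side is at least $u(y_1)/2$. This proves \eqref{8pi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem~A, a one-component function satisfies \eqref{box} for every $\kappa\ge0$. Suppose that \eqref{box} holds with $\kappa\le1/(2\pi)$. In view of Lemmas \ref{GR} and \ref{flux}, only (G) has to be checked. It is trivial for inner functions, which proves \emph{b)}. In general $m(I(r\xi))\ge(1-r)/(2\pi)$, so Lebesgue's differentiation theorem and \eqref{box} give
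$$
\frac1{2\pi}\log|b(\xi)|^{-1}\le\liminf_{r\to1}\frac{\sigma_b(Q(r\xi))}{1-r}\le\kappa\log|b(\xi)|^{-1}
$$
at almost every $\xi$ with $|b(\xi)|>C$. When $\kappa<1/(2\pi)$ this forces $|b(\xi)|=1$, and \emph{a)} follows.

We now prove \emph{c)}. Let $b(z)=(1+z)/2$ and $U=\log|b|^{-1}$. The function $U$ is smooth near $1$, and its radial derivative on the circle is $-1/2$. For $z=(1-t)\xi$ near $1$ we thus have
$$
U(z)=U(\xi)+\frac t2+O(t^2),\qquad\frac{2\pi}t\sigma_b(Q(z))=\frac{2\pi}t\int_{I(z)}U\,dm=U(\xi)+O(t^2).
$$
Since $|b(z)|\to1$ only as $z\to1$, condition \eqref{box} holds with $\kappa=1/(2\pi)$.

Next, there is a positive singular measure $\mu$, without atoms and charging every arc, such that $\mu(J)/\mu(J')\to1$ uniformly as the common length of the adjacent arcs $J,J'$ tends to $0$; see \cite{Ca}, \cite{AAN}. Fix an odd integer $n$. Cut the arc concentric with $I(z)$ and $n$ times as long into $n^2$ equal arcs $J$. As $|z|\to1$, each of them satisfies $\mu(J)/m(J)=(1+o(1))\mu(I(z))/m(I(z))$. Hence
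$$
\log|S_\mu(z)|^{-1}\ge(1+o(1))\frac{\mu(I(z))}{m(I(z))}\sum_Jm(J)\inf_{\zeta\in J}\frac{1-|z|^2}{|\zeta-z|^2}.
$$
The sum tends to the lower Riemann sum of $1/(\pi(1+x^2))$ on $[-n/2,n/2]$ with mesh $1/n$, which is close to $1$ for large $n$. Since $m(I(z))/(1-|z|)\to1/(2\pi)$, the function $S_\mu$ satisfies \eqref{box} for every $\kappa>1/(2\pi)$.

In both examples every Carleson square has positive mass. By Theorem~A, neither function is one-component.
\end{proof}

\section{Reproducing kernels of one-component bounded functions}

When (R) fails, there are points at which the quantities $N_s$ all have the same size. These points will also be used in the next section.

\begin{lemma}\label{flat}
Suppose that $b$ satisfies {\rm(G)} but not {\rm(R)}. Then there is a sequence of points $a\in\D$ along which $h(a)\to0$ and $N_s(a)\cong h(a)$ for each $1<s<\infty$.
\end{lemma}

\begin{proof}
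Let $\varepsilon$ be a number for which (R) fails. Take an integer $n>1/\varepsilon$ and put $\delta=1/n$. There is a point $r\xi$ with $h(r\xi)<2^{-n-1}\delta$ such that $h$ reaches the value $\delta$ further out on the same radius. Let $a=(1-t)\xi$ be the first point where it does. By \eqref{SP}, $2^nt<1-r$. So the points $a_j=(1-2^jt)\xi$, $0\le j\le n$, lie between $r\xi$ and $a$, and $h(a_j)\le\delta$. Since $\rho(a_j,a_{j-1})\le3/5$, the Schwarz--Pick lemma gives $|b(a_j)-b(a_{j-1})|\le2\delta$. Therefore
$$
|1-\overline{b(a)}b|\le|1-\overline{b(a_j)}b|+2j\delta,\qquad0\le j\le n .
$$
On the part of the circle where $2^jt\le|\zeta-a|<2^{j+1}t$ we have $t^{s-1}|\zeta-a|^{-s}dm\lesssim2^{-j(s-1)}d\omega_{a_j}$. We apply Lemma \ref{sub} on these sets for $j\le n$, and the bound $|k_a(\zeta)|\le2/|\zeta-a|$ elsewhere. This gives
$$
N_s(a)\lesssim\sum_{j=0}^n2^{-j(s-1)}(\delta+j^s\delta^s)+2^{-n(s-1)}\lesssim\delta=h(a)
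$$
for each $1<s<\infty$, with constants independent of $n$.

By Lemma \ref{basic} \emph{c)}, $N_2(a)\gtrsim h(a)$. Given $s\ne2$, write $2=\alpha s+(1-\alpha)s^*$ with $0<\alpha<1$ and $1<s^*<\infty$. Then
\begin{equation}\label{conv}
N_2\le N_s^\alpha N_{s^*}^{1-\alpha},
\end{equation}
and the upper bound for $N_{s^*}(a)$ yields $N_s(a)\gtrsim h(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Inequality \eqref{rh} says that $M_q\lesssim M_p$. If $b$ is one-component, \eqref{sup} and Lemma \ref{basic} \emph{a)} give $M_\infty\cong h$. Then $N_s\lesssim h^{s-1}$ for all $1<s<\infty$, by \eqref{triv} and Lemma \ref{basic} \emph{b)}. The reverse inequality follows from \eqref{conv} and Lemma \ref{basic} \emph{c)}. Hence $M_s\cong h$ for $1<s\le\infty$, which proves \eqref{rh} and the last assertion.

Suppose now that \eqref{rh} holds. Let $\xi$ be a Lebesgue point of the boundary function of $b$ and let $a=r\xi$. Since $|1-\overline{b(a)}b|\le h(a)+|b-b(a)|$,
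$$
N_p(a)\lesssim h(a)^p+\int\frac{(1-r)^{p-1}}{|\zeta-a|^p}\,|b(\zeta)-b(a)|^p\,dm(\zeta),
$$
and the integral tends to $0$ as $r\to1$. Together with Lemma \ref{basic} \emph{a)} and \eqref{rh}, this gives $h(\xi)^{q'}\lesssim h(\xi)^{p'}$. As $q'<p'$, condition (G) holds.

If (R) failed, then along the sequence of Lemma \ref{flat} we would have $M_s\cong h^{1/(s-1)}$ for $1<s<\infty$, and $M_\infty\ge N_3/N_2\gtrsim1$. So $M_q/M_p$ would be unbounded. Therefore (R) holds, and $b$ is one-component by Lemma \ref{GR}.
\end{proof}

\section{Carleson measures for two exponents}

In this section $b=\theta$ is inner and $K^\infty_\theta=K_\theta\cap H^\infty$. A function $f\in H^\infty$ belongs to $K_\theta$ if and only if $\bar z\theta\bar f$, considered on $\T$, belongs to $H^\infty$. It follows that $f_1\cdots f_j\in K_\theta^\infty$ whenever $f_i\in K^\infty_{\theta_i}$ and $\theta_1\cdots\theta_j$ divides $\theta$. One also obtains Crofoot's identity \cite{Cr}
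\begin{equation}\label{crof}
K^\infty_\theta=(1-\bar\lambda\theta)\,K^\infty_{\tau_\lambda\circ\theta},\qquad\lambda\in\D .
\end{equation}

Let $\mu$ be a finite positive measure which is either carried by $\D$ or absolutely continuous on $\T$. We denote by $[\mu]_p$ the best constant in \eqref{emb} when $f$ ranges over $K^\infty_\theta$. By a theorem of Aleksandrov, the functions continuous on $\overline\D$ are dense in $H^s\cap\theta\overline{zH^s}$ for $1\le s<\infty$; see \cite[Section 1.2]{BBK}. By Fatou's lemma, therefore, $\mu\in\cD_p(\theta)$ if and only if $[\mu]_p<\infty$.

The proof of Theorem \ref{T3} compares upper and lower bounds for
$$
B_p(a)=\sup\Big\{(1-|a|)\inf_{Q(a)\cap\D}|f|^p:\ f\in K_\theta^\infty,\ \|f\|_p=1\Big\},\qquad0<|a|<1 .
$$
The upper bounds come from the next two lemmas.

\begin{lemma}\label{set}
Let $1<q<\infty$ and $0<\gamma<1$. For $0<|a|<1$ there is a set $E\subset I(a)$ with $m(E)\ge m(I(a))/2$ and $[\mathbf 1_Em]_q\lesssim M_{q'}(a)^\gamma$.
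\end{lemma}

\begin{proof}
Put $\phi=\bar\theta-\overline{\theta(a)}$, so that $|\phi(\zeta)|=|\zeta-a||k_a(\zeta)|$ on $\T$. Let $P_-$ be the orthogonal projection of $L^2$ onto $\overline{zH^2}$. For $f\in K_\theta^\infty$ we have $P_-(\phi f)=\bar\theta f$. Let $J=\{\zeta\in\T:|\zeta-a/|a||<1-|a|\}$, $\phi_1=\phi\mathbf 1_J$ and $\phi_2=\phi-\phi_1$. Then $|f|\le|P_-(\phi_1f)|+|P_-(\phi_2f)|$.

If $\zeta\in I(a)$ and $\zeta'\in\T\setminus J$, then $|\zeta'-\zeta|\ge|\zeta'-a|/4$. Hence $|P_-(\phi_2f)|\le4\|k_a\|_{q'}\|f\|_q$ on $I(a)$, and
$$
\int_{I(a)}|P_-(\phi_2f)|^q\,dm\lesssim M_{q'}(a)\|f\|_q^q\lesssim M_{q'}(a)^\gamma\|f\|_q^q .
$$

Put $s=q'/\gamma$ and let $\Phi^s$ be the Hardy--Littlewood maximal function of $|\phi_1|^s$. By the theorem of Coifman and Rochberg \cite{CR}, the power $\gamma$ of a maximal function is an $A_1$ weight with constant depending only on $\gamma$. Thus $\Phi^{q'}\in A_1$, and so $\Phi^{-q}=(\Phi^{q'})^{1-q}\in A_q$, uniformly in $a$. The norm of $P_-$ on $L^q$ with an $A_q$ weight is controlled by the $A_q$ constant \cite{HMW}. Since $|\phi_1|\le\Phi$, we get
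$$
\int|P_-(\phi_1f)|^q\,\Phi^{-q}\,dm\lesssim\int|\phi_1f|^q\,\Phi^{-q}\,dm\le\|f\|_q^q .
$$
Finally $\int|\phi_1|^sdm\lesssim\int_J|\phi|^{q'}dm\lesssim m(I(a))N_{q'}(a)$. By the weak type inequality for the maximal function, $\Phi^s\lesssim N_{q'}(a)$ on a set $E\subset I(a)$ with $m(E)\ge m(I(a))/2$. On this set $\Phi^q\lesssim N_{q'}(a)^{\gamma(q-1)}=M_{q'}(a)^\gamma$, and the lemma follows.
\end{proof}

\noindent
For $q=1$ we use the classical device of raising a function with positive real part to a small power.

\begin{lemma}\label{one}
Let $\theta=\theta_1\theta_2$, with $\theta_1,\theta_2$ inner and possibly constant, and let $0<\varepsilon\le1$. If $1-|\theta_2(a)|\le e^{-1/\varepsilon}$, then, with an absolute constant,
$$
[\delta_a]_1\lesssim\|k_a^{\theta_1}\|_\infty+\frac\varepsilon{1-|a|}.
$$
\end{lemma}

\begin{proof}
We may assume that $\theta_2(a)>0$. The function $F=1-(1-\theta_2)^\varepsilon$ belongs to $\theta_2H^\infty$ and satisfies $|F|\le3$, $|\operatorname{Im}F|\le\pi\varepsilon$ and $F(a)\ge1-1/e$. Each $f\in K^\infty_\theta$ is orthogonal to $\theta_1F/(1-\bar az)$. So Cauchy's formula gives
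$$
f(a)F(a)=\int f\,\frac{F-\theta_1(a)\overline{\theta_1F}}{1-a\bar\zeta}\,dm=\int f\Big(\overline{Fk_a^{\theta_1}}+\frac{F-\overline F}{1-a\bar\zeta}\Big)dm,
$$
and the estimate follows.
\end{proof}

\noindent
The next two lemmas are needed only for $p<1$. In them $\theta$ is a Blaschke product and $n=\lfloor1/p\rfloor+1$, so that $n\ge2$ and $(n-1)p\le1<np$. Let $\Sigma(z)$ be the sum of $1-\rho(z,w)^2$ over the zeros $w$ of $\theta$. Given $\xi\in\T$, put
$$
a_l=(1-2^{-l})\xi,\qquad R_l=\{z\in\overline\D:2^{-l}\le|z-\xi|<2^{1-l}\},\qquad l\ge0 .
$$
We call an integer $l\ge0$ \emph{occupied} (for $\xi$) if $R_l$ contains a zero or $\Sigma(a_l)\ge2n$. All negative integers are declared occupied. A set $S$ is \emph{admissible} if it consists of $n$ occupied integers, not all negative, any two of which differ by at least $3$. For such a set define
$$
\psi_S(l)=2^{-l}\prod_{i\in S}2^{p\min\{i,l\}},\qquad l\in\mathbb Z .
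$$
The slope of $\log_2\psi_S$ between $l$ and $l+1$ is
\begin{equation}\label{slope}
p\cdot\#\{i\in S:i>l\}-1 .
\end{equation}
It equals $np-1>0$ to the left of $S$ and $-1$ to the right of $S$.

\begin{lemma}\label{test}
Let $0<p<1$ and let $S$ be admissible. There is a rational function $f\in K_\theta^\infty$ with $\|f\|_p=1$ such that
$$
2^{-l}\inf_{Q(a_l)}|f|^p\gtrsim\frac{\psi_S(l)}{\sum_{t\in\mathbb Z}\psi_S(t)},\qquad l\ge1 .
$$
The constant depends only on $p$.
\end{lemma}

\begin{proof}
Let $S_+=S\cap[0,\infty)$. For each $i\in S_+$ we choose a point $w_i\in R_i$ and a finite Blaschke product $\theta_i$ with $|\theta_i(w_i)|\le e^{-1/2}$, in such a way that $\prod\theta_i$ divides $\theta$.

If $R_i$ contains a zero, we take it as $w_i$ and put $\theta_i=\tau_{w_i}$. For the other indices we put $w_i=a_i$ and share out the unused zeros by the moving knife procedure of fair division. That is, we collect them one at a time until, for some index $i$ not yet served, their contribution to $\Sigma(a_i)$ reaches $1$. The collected zeros define $\theta_i$, and we start again. A single zero contributes at most $1$, so each $\theta_i$ removes at most $2$ from the sum of any index not yet served. These sums start at $2n$ or more, so every index is served.

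Let $f_0=\prod_{i\in S_+}k^{\theta_i}_{w_i}$. Then $f_0\in K^\infty_\theta$ and $|f_0(z)|\cong\prod|1-\bar w_iz|^{-1}$. On $Q(a_l)$ we have $|1-\bar w_iz|\lesssim2^{-\min\{i,l\}}$, so $2^{-l}|f_0|^p\gtrsim\psi_{S_+}(l)$ there. On $R_t\cap\T$ we have $|\zeta-w_i|\gtrsim2^{-\min\{i,t\}}$ unless $|i-t|\le1$. There is at most one such exceptional index, and for it $\int_{R_t}|\zeta-w_i|^{-p}dm\lesssim2^{-t(1-p)}$ because $p<1$. Hence $\|f_0\|_p^p\lesssim\sum_{t\ge0}\psi_{S_+}(t)$. Since $\psi_S/\psi_{S_+}$ is constant on the nonnegative integers, $f=f_0/\|f_0\|_p$ has the required property.
\end{proof}

\noindent
A \emph{gap} is a triple $(\xi,i,j)$ in which $i<j$ are consecutive occupied integers for $\xi$. Its \emph{length} is $j-i$. Its \emph{depth} is the number, possibly infinite, of occupied integers $l\ge j$.

\begin{lemma}\label{gap}
Let $(\xi,i,j)$ be a gap. There is a factorization $\theta=\theta_1\theta_2$ such that, for $i<l<j$ and $1<s<\infty$,
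$$
\|k^{\theta_1}_{a_l}\|_\infty\lesssim2^i,\qquad1-|\theta_2(a_l)|\lesssim2^{l-j},\qquad N_s(a_l)\lesssim2^{(i-l)(s-1)}+2^{l-j}.
$$
\end{lemma}

\begin{proof}
We may assume that $j-i\ge2$. Each zero $w$ satisfies either $|w-\xi|\ge2^{-i}$ or $|w-\xi|<2^{1-j}$. Form $\theta_1$ with the zeros of the first kind and $\theta_2$ with the others. Since $\Sigma(a_{i+1})<2n$ and $\Sigma(a_{j-1})<2n$,
$$
\sum_{\theta_1(w)=0}\frac{1-|w|^2}{|w-\xi|^2}\lesssim2^i,\qquad\sum_{\theta_2(w)=0}(1-|w|^2)\lesssim2^{-j}.
$$
The second bound gives $1-|\theta_2(a_l)|^2\lesssim2^{l-j}$. The kernel of a product is bounded in modulus by the sum of the moduli of the kernels of its factors, and $|k_a^{\tau_w}(\zeta)|=(1-|w|^2)/(|1-\bar wa||1-\bar w\zeta|)$. We use this for $\theta_1$ when $|\zeta-\xi|\le2^{-i-1}$ and for $\theta_2$ when $|\zeta-\xi|\ge2^{2-j}$. Elsewhere we use the bound $2/|\zeta-a_l|$. For $\zeta\in\T$ we obtain
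$$
|k^{\theta_1}_{a_l}(\zeta)|\lesssim\min\Big\{2^i,\frac1{|\zeta-\xi|}\Big\},\qquad|k^{\theta_2}_{a_l}(\zeta)|\lesssim2^l\min\Big\{1,\frac{2^{-j}}{|\zeta-\xi|}\Big\}.
$$
Integration gives $\|k_{a_l}^\theta\|_s^s\lesssim2^{i(s-1)}+2^{ls-j}$, which is the last estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, parts a) and b)]
The hypothesis implies that
\begin{equation}\label{unif}
[\mu]_p\lesssim[\mu]_q
\end{equation}
for all absolutely continuous $\mu$ in case \emph{a)}, and for all $\mu$ carried by $\D$ in case \emph{b)}. Otherwise we could add up measures $\mu_j$ with $[\mu_j]_q\le2^{-j}$ and $[\mu_j]_p\ge j$. The sum is a finite measure because $|k_0|$ is bounded below, and it would contradict the hypothesis.

By \eqref{crof} and Lemma \ref{GR}, neither \eqref{unif} nor the one-component property changes when $\theta$ is replaced by $\tau_\lambda\circ\theta$. By Frostman's theorem \cite[Chapter II]{Ga} we may thus assume that $\theta$ is a Blaschke product. Applying \eqref{unif} to the measure of Lemma \ref{set}, or to $\delta_a$, we get
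\begin{align}
B_p(a)&\lesssim M_{q'}(a)^\gamma&&\text{in case \emph{a)}, for each }0<\gamma<1,\label{Ba}\\
B_p(a)&\lesssim(1-|a|)[\delta_a]_1&&\text{in case \emph{b)}.}\label{Bb}
\end{align}
Suppose that $\theta$ is not one-component, so that (R) fails. We distinguish three cases.

\medskip\noindent\emph{The case $p>1$.}
On $Q(a)\cap\D$ we have $|k_a|\gtrsim h(a)/(1-|a|)$, so $B_p(a)\gtrsim h(a)^p/N_p(a)$. Along the sequence of Lemma \ref{flat}, \eqref{Ba} then gives $h^{p-1}\lesssim h^{\gamma(q-1)}$. This is false when $\gamma$ is close to $1$.

\medskip\noindent\emph{The case $p=1$.}
As in \cite{L} and \cite{M}, we test at points where $|\theta|$ is close to $1$ but the hyperbolic derivative is not. We find them as follows. Since (R) fails, there are points $a=r\xi\ne0$, with $h(a)$ arbitrarily small, at which the restriction of $h$ to the radius has a local minimum. Put $\lambda=\theta(a)$ and
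$$
\Theta(z)=\tau_\lambda\circ\theta\circ\tau_a(z)=c_1z+c_2z^2+\cdots .
$$
From $h\circ\tau_a=h(a)(1-|\Theta|^2)/|1-\bar\lambda\Theta|^2$ we get $|\Theta(x\xi)|^2\le2\operatorname{Re}(\bar\lambda\Theta(x\xi))$ for small real $x$. Adding the inequalities for $x$ and $-x$ and letting $x\to0$ gives $|c_1|^2\le2|c_2|$. By the Schwarz--Pick lemma $|c_2|\le1-|c_1|^2$, so $|c_1|^2\le2/3$.

The function $\chi=(\tau_\lambda\circ\theta)/\tau_a$ is inner and $\chi(a)=c_1$. The function $g=(1-\bar c_1\chi)/(1-\bar az)^2$ belongs to $K^\infty_{\tau_\lambda\circ\theta}$, because on the circle
$$
\bar z\,\tau_a\chi\,\bar g=-\frac{z}{1-\bar az}\cdot\frac{\chi-c_1}{z-a}.
$$
By \eqref{crof}, $f=(1-|a|^2)(1-\bar\lambda\theta)g$ belongs to $K_\theta^\infty$. On $Q(a)\cap\D$ we have $|f|\gtrsim h(a)/(1-|a|)$. By Lemma \ref{sub}, $\|f\|_1\le2\int|1-\bar\lambda\theta|\,d\omega_a\lesssim h(a)^{1/s}$ for each $s>1$. Hence $B_1(a)\gtrsim h(a)^{1-1/s}$ for each $s>1$. But \eqref{Ba} and Lemma \ref{basic} \emph{b)} bound $B_1(a)$ by a constant times a fixed positive power of $h(a)$, a contradiction.

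\medskip\noindent\emph{The case $p<1$.}
We treat \emph{a)} and \emph{b)} together. In both,
\begin{equation}\label{to0}
B_p(a)\to0\quad\text{as }h(a)\to0 .
\end{equation}
This follows from \eqref{Ba} and Lemma \ref{basic} \emph{b)}, or from \eqref{Bb} and Lemma \ref{one} with $\theta_1=1$.

\begin{claim}\label{long}
There are gaps of arbitrarily large length.
\end{claim}

\begin{proof}
Suppose that all gaps have length at most $L$. By Theorem~A, there are points $z$, with $h(z)$ arbitrarily small, such that $Q(z)$ contains a zero. Let $\xi=z/|z|$ and $2^{-l}\le1-|z|<2^{1-l}$. Some integer not smaller than $l-1$ is occupied, so $[l-3nL,l]$ contains at least $3n$ occupied integers. For large $l$, every third one gives an admissible set in this interval. Lemma \ref{test} and \eqref{slope} yield $B_p(a_l)\gtrsim1$. Since $h(a_l)\cong h(z)$, this contradicts \eqref{to0}.
\end{proof}

\begin{claim}\label{lower}
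There is a sequence of gaps $(\xi,i,j)$, with lengths tending to infinity, along which
\begin{equation}\label{low}
B_p(a_{i+u})\gtrsim2^{-u(1-p)}/\Lambda,\qquad2\le u<j-i .
\end{equation}
Here $\Lambda=j-i$ if $1/p$ is an integer, and $\Lambda=1$ otherwise.
\end{claim}

\begin{proof}
Suppose first that the gaps of depth at least $3n$ have unbounded lengths. Given a long one, take an admissible set $S$ whose two smallest elements are $i$ and $j$. The slope \eqref{slope} is $np-1>0$ to the left of $i$, and at most $-p$ to the right of $j$. Between $i$ and $j$ it is $(n-1)p-1\in[p-1,0]$, and it vanishes only if $1/p$ is an integer. So $\sum_t\psi_S(t)\lesssim\Lambda\psi_S(i)$ and $\psi_S(i+u)\ge2^{-u(1-p)}\psi_S(i)$. Lemma \ref{test} gives \eqref{low}.

Otherwise, by Claim \ref{long}, there is a largest $d<3n$ such that the gaps of depth $d$ have unbounded lengths. The gaps of greater depth then have lengths at most some $L$. Take a long gap $(\xi,i,j)$ of depth $d$. All gaps for $\xi$ lying to its left have greater depth. Hence there is an admissible set $S$ made of $j$ and $n-1$ integers of $[i-3nL,i]$. The slope is now $np-1$ to the left of $i-3nL$, $p-1$ between $i$ and $j$, and $-1$ afterwards. So $\sum_t\psi_S(t)\lesssim\psi_S(i)$, and \eqref{low} follows again.
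\end{proof}

\noindent
In case \emph{a)}, take $u=\lfloor(j-i)/q'\rfloor$ in Claim \ref{lower}. Then $j-i-u\ge u(q'-1)$, so Lemma \ref{gap} gives $M_{q'}(a_{i+u})\lesssim2^{-u}$. By \eqref{Ba} and \eqref{low},
$$
2^{-u(1-p)}\lesssim(j-i)\,2^{-\gamma u}.
$$
If $\gamma>1-p$, this is false for long gaps.

In case \emph{b)} we have $\Lambda=1$. Fix $u\ge2$ and let $j-i\to\infty$. By Lemma \ref{gap}, Lemma \ref{one} eventually applies at $a_{i+u}$ with $\varepsilon=2^{-u}$. Then \eqref{Bb} and \eqref{low} give $2^{-u(1-p)}\lesssim2^{-u}$, with a constant independent of $u$. This is false for large $u$, and \emph{a)} and \emph{b)} are proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, part c)]
Suppose first that $q<1$. Let $\theta$ be a Blaschke product whose zeros accumulate at every point of $\T$. By Theorem~A it is not one-component. Every integer is occupied for every $\xi$. So, for any $p<1$, Lemma \ref{test} with $S=\{l,l+3,\dots,l+3(n-1)\}$ shows that each $\mu\in\cD_p(\theta)$ satisfies $\mu(Q(a_l))\lesssim2^{-l}$ for all $\xi$ and $l$. Conversely, this condition implies \eqref{emb} by Carleson's embedding theorem \cite[Chapter II]{Ga}. Thus $\cD_p(\theta)$ is the same for all $p<1$.

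It remains to consider $q=1$ with $1/p$ an integer. Let $t_j=2^{-j^2}$ and let $\theta$ be the Blaschke product with zeros $1/(1+t_j)$, $j\ge1$. At the points $1-\sqrt{t_jt_{j+1}}$ we have $|\theta|\to1$, while their Carleson squares contain zeros. So $\theta$ is not one-component. Put $\Delta_j=\{z\in\overline\D:t_{j+1}<|1-z|\le t_j\}$. Let now $n\ge1$ be any integer and $p=1/n$. We show that a finite positive measure $\mu$ belongs to $\cD_p(\theta)$ if and only if
\begin{equation}\label{lac}
\mu(\{1\})=0\qquad\text{and}\qquad\sup_{j\ge1}\frac1j\int_{\Delta_j}\frac{d\mu(z)}{|1-z|}<\infty .
\end{equation}
As \eqref{lac} does not involve $n$, this will complete the proof.

The space $K_\theta$ is the closed span of the functions $e_i=(1+t_i-z)^{-1}$. By partial fractions it contains $f_j=t_je_je_{j+1}\cdots e_{j+n}$. On $\overline\D$ we have $|1+t_i-z|\cong\max\{t_i,|1-z|\}$. Hence $|f_j|^p\cong1/|1-z|$ on $\Delta_j$, and everywhere
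\begin{equation}\label{fj}
|1-z|\,|f_j(z)|^p\lesssim\min\Big\{\frac{|1-z|}{t_{j+1}},\,1,\,\frac{t_j}{|1-z|}\Big\}^p .
\end{equation}
It follows that
\begin{equation}\label{disj}
\int_{\Delta_j\cap\T}|f_j|^p\,dm\cong j,\qquad\int_{\T\setminus\Delta_j}|f_j|^p\,dm\lesssim1 .
\end{equation}
Also $|f_j(1)|^p\ge1/t_{j+1}$. Testing \eqref{emb} on $f_j$ thus shows that \eqref{lac} is necessary.

Assume \eqref{lac}. On $\Delta_i$ the right side of \eqref{fj} is $\lesssim2^{-p|i-j|}$, so $\int|f_j|^pd\mu\lesssim j$. Since $p\le1$, the function $|\cdot|^p$ is subadditive. Integrating over each $\Delta_j\cap\T$ separately and using \eqref{disj}, we find that for a sufficiently large $j_0$
$$
\Big\|\sum_{j\ge j_0}c_jf_j\Big\|_p^p\cong\sum_{j\ge j_0}j|c_j|^p\gtrsim\int\Big|\sum_{j\ge j_0}c_jf_j\Big|^pd\mu .
$$
The series with $\sum j|c_j|^p<\infty$ converge locally uniformly on $\overline\D\setminus\{1\}$, and they form a closed subspace $X$ of $H^p$ on which \eqref{emb} holds. Let $Y$ be the span of the $e_i$ with $i<j_0+n$. As $Y$ is a finite-dimensional space of bounded functions, $X+Y$ is closed in $H^p$ and \eqref{emb} holds on it. By induction, $X+Y$ contains every $e_i$, and therefore it contains $K_\theta$. Hence $\mu\in\cD_p(\theta)$.
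\end{proof}

\begin{remark}
The proof of part \emph{a)} uses only absolutely continuous measures on the circle, while the proof of part \emph{b)} uses measures inside the disc. We do not know whether $\cD$ can be replaced by $\cC$ in part \emph{b)}.
\end{remark}

\end{document}
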